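\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\uqsl}{u_q(\mathfrak{sl}_2)}

\begin{document}

\title[Taft actions on path algebras]{A short proof of the classification of Taft actions on path algebras of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kinser and Walton's classification of actions of the Taft algebra $T(n)$ on path algebras of finite, loopless, Schurian quivers. The skew-primitive generator acts as a sum of three operators that commute up to a root of unity, so its $n$-th power is the sum of their $n$-th powers. This treats all vertices and arrows at once. We deduce the gluing theorem and the conditions for extending an action to $\uqsl$ and to the Drinfeld double. We also show that a corollary stated by Kinser and Walton, on the existence of inner faithful actions, holds exactly when $n$ is prime.
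\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix an integer $n\geq2$, a field $\kk$, and a primitive $n$-th root of unity $\zeta\in\kk$. Nothing else is assumed about $\kk$. Algebras are associative and unital, and tensor products are taken over $\kk$.

The Taft algebra $T(n)$ is generated by a grouplike element $g$ of order $n$ and a nilpotent skew-primitive element $x$. Kinser and Walton \cite{KW} determined its actions, called \emph{Taft actions}, on the path algebra $\kk Q$ of a quiver $Q$. The purpose of this note is to simplify their proof. We keep their assumptions.

\begin{hypothesis}\label{hyp}
The quiver $Q$ is finite, has no loops, and is \emph{Schurian}: there is at most one arrow with a given source and target. All actions preserve the ascending filtration of $\kk Q$ by path length.
\end{hypothesis}

Their main theorem is the following. Brackets indicate where each part is proved below.

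\begin{theorem}[{\cite[Theorem~1.3]{KW}}]\label{thm:main}
Let $T(n)$ act on $\kk Q$.

\noindent(a) The group $\ZZ_n=\langle g\rangle$ acts on $Q$ by quiver automorphisms [Lemma~\ref{lem:g}].

\noindent(b) The span of each vertex orbit is $T(n)$-stable. Index its trivial paths by $\ZZ/m\ZZ$ so that $g\cdot e_i=e_{i+1}$. Then
\[x\cdot e_i=\gamma\zeta^ie_i-\gamma\zeta^{i+1}e_{i+1}\]
for a scalar $\gamma$. If $m<n$ then $\gamma=0$, and if $m=n$ then every $\gamma$ defines an action on this span [Section~\ref{sec:general}].

\noindent(c) For an arrow $a$, let $\sigma(a)$ be the path of length at most one from the source of $a$ to the target of $g\cdot a$, or zero if there is none. Then
\[x\cdot a=\alpha a+\beta(g\cdot a)+\lambda\sigma(a)\]
for scalars $\alpha,\beta,\lambda$ [Theorem~\ref{thm:class}]. On a $\ZZ_n$-minimal quiver, the Taft actions are exactly those given by \eqref{eq:A} and \eqref{eq:B}, with the constraints listed there [Corollary~\ref{cor:AB}].
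\end{theorem}

The idea is to find a linear combination $c$ of trivial paths such that
\[x\cdot p=pc+\delta(p)-c(g\cdot p)\qquad\text{for all }p\in\kk Q,\]
where $\delta$ is a skew derivation that kills the trivial paths. As operators on $\kk Q$, the three summands commute up to $\zeta$. The binomial theorem at a root of unity then gives
\[x^n\cdot p=pc^n+\delta^n(p)-c^np,\]
and the classification can be read off. It is obtained for all $Q$ simultaneously, so the next result follows by inspection.

\begin{theorem}[Theorem~\ref{thm:glue}, Corollary~\ref{cor:prime}, Example~\ref{ex:tree}]\label{thm:introglue}
Let $\ZZ_n$ act on $Q$. Then $Q$ is glued from its uniquely determined $\ZZ_n$-components, and restriction identifies Taft actions on $\kk Q$ with compatible collections of Taft actions on the components. If $n$ is prime, every faithful $\ZZ_n$-action on $Q$ extends to an inner faithful Taft action on $\kk Q$. This last assertion fails for every composite $n$.
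\end{theorem}

The existence assertion is stated for all $n$ in \cite[Theorem~1.4 and Corollary~7.6]{KW}, so Example~\ref{ex:tree} is a correction. It does not affect the classification or the gluing bijection. Finally, the same three operators give necessary and sufficient conditions for a Taft action to extend to $\uqsl$ or to the Drinfeld double of $T(n)$ [Theorem~\ref{thm:double}], which is the problem addressed by \cite[Theorem~1.5]{KW}.

\subsection{Comparisons to other work}
The proof in \cite{KW} separates cases according to the relative position of $a$ and $g\cdot a$. It treats the relation $x^n=0$ in an appendix, where every coefficient of every power $x^k$ is found by induction, and complete symmetric polynomials are then specialized at roots of unity. One of our three commutation relations appears there, in coordinates, as a hypothesis for the induction.

The closest later work is that of Kinser and Oswald \cite[Section~3]{KO}, who allow arbitrary finite quivers and generalized Taft algebras. Their linear map $\sigma$ is the restriction of our $\delta$ to paths of length at most one. The criterion for $x^n=0$ in terms of the $n$-th power of this map is also in their paper, where the case of $T(n)$ is credited to Berrizbeitia \cite{B}. Their proof checks the path algebra relations first for vertices and then for arrows. It derives a $q$-multinomial formula for coproducts of powers of $x$, computes the top power on vertices by extracting coefficients, and then makes a further computation on arrows. Askelsen and Kinser \cite{AK} have since classified filtered actions of Hopf--Ore extensions of group algebras. Our comparison of proofs is with \cite{KW} and \cite{KO}; we have not examined the proofs in \cite{AK} or \cite{B}.

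What we add is the decomposition of $x$ into three $\zeta$-commuting operators on the whole algebra. It removes the case distinctions, the separate treatment of vertices, and the expansion of $x^n$.

The individual tools are known. Etingof and Negron \cite[Theorem~3.1]{EN} show that on a complex central simple algebra $x$ acts by an inner skew derivation, given by an element $c$ with $c^n$ central; this is the analogue of our case $\delta=0$. See also Gordienko \cite{G} for products of matrix algebras. Our formula for $c$ is the usual averaging argument by which derivations of separable algebras are inner. Lemma~\ref{lem:binomial} is classical \cite{P}, and neither its proof nor Lemma~\ref{lem:generators} is new. We include proofs of these, and use no result from the papers above.

\section{Background}\label{sec:background}

We fix notation and recall three elementary facts.

\subsection{Taft algebras and skew derivations}
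\begin{definition}[Taft algebra]
The Hopf algebra $T(n)$ has generators $g,x$, relations
\begin{equation}\label{eq:taft}
g^n=1,\qquad xg=\zeta gx,\qquad x^n=0,
\end{equation}
and coproduct $\Delta(g)=g\otimes g$, $\Delta(x)=1\otimes x+x\otimes g$.
\end{definition}

Given an automorphism $g$ of an algebra $A$, a \emph{$g$-derivation} is a linear map $x\colon A\to A$ with
\[x(pp')=p\,x(p')+x(p)\,g(p').\]
Such a map kills $1$ and is determined by its values on generators. An action of $T(n)$ on $A$, meaning a module algebra structure, is the same as an automorphism $g$ and a $g$-derivation $x$ satisfying \eqref{eq:taft}. We write $x(p)$ and $x\cdot p$ interchangeably.

\begin{lemma}\label{lem:binomial}
If $UV=\zeta VU$ in an algebra, then $(U+V)^n=U^n+V^n$.
\end{lemma}
\begin{proof}
Let $W_k$ be the sum of the words of length $n$ in $U,V$ that contain $V$ exactly $k$ times. Each such word equals $\zeta^k$ times the word obtained by moving its first letter to the end: a letter $U$ contributes $\zeta^k$, and a letter $V$ contributes $\zeta^{-(n-k)}=\zeta^k$. Hence $W_k=\zeta^kW_k$, so $W_k=0$ for $0<k<n$.
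\end{proof}

\begin{lemma}\label{lem:generators}
Let $g$ be an automorphism of $A$ with $g^n=1$, and let $x$ be a $g$-derivation. The relation $xg=\zeta gx$ may be tested on generators of $A$. When it holds, so may the relation $x^n=0$.
\end{lemma}
\begin{proof}
The first claim holds because $g^{-1}xg-\zeta x$ is a $g$-derivation. For the second, let $M\colon A\otimes A\to A$ be the multiplication, so that $xM=M(1\otimes x+x\otimes g)$. Lemma~\ref{lem:binomial} gives $x^nM=M(1\otimes x^n+x^n\otimes1)$. Thus $x^n$ is a derivation.
\end{proof}

\subsection{Path algebras and group actions}
The algebra $\kk Q$ is generated by orthogonal idempotents $e_v$ with sum $1$, one for each vertex $v$, and by the arrows, subject to $a=e_vae_w$ for an arrow $a\colon v\to w$. Let $F_\ell$ be the span of the paths of length at most $\ell$, and put $S=F_0=\bigoplus_v\kk e_v$. A linear map is \emph{filtered} if it preserves every $F_\ell$.

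\begin{notation}[$a_{v,w}$]
Let $a_{v,w}$ be the path of length at most one from $v$ to $w$, or zero if there is none. In particular $a_{v,v}=e_v$. By Hypothesis~\ref{hyp} this is well defined, and
\begin{equation}\label{eq:corner}
e_vF_1e_w=\kk\,a_{v,w}.
\end{equation}
\end{notation}

\begin{lemma}[$\ZZ_n$-actions on $\kk Q$]\label{lem:g}
The filtered automorphisms $g$ of $\kk Q$ with $g^n=1$ are exactly those given by
\[g(a_{v,w})=\mu_{v,w}\,a_{gv,gw},\]
where $v\mapsto gv$ is an automorphism of $Q$ of order dividing $n$, and the scalars satisfy
\begin{equation}\label{eq:mu}
\mu_{v,w}=1\text{ unless $a_{v,w}$ is an arrow},\qquad \prod_{\ell=0}^{n-1}\mu_{g^\ell v,g^\ell w}=1.
\end{equation}
\end{lemma}
\begin{proof}
Such a $g$ permutes the primitive idempotents $e_v$ of $S$. It therefore maps $e_vF_1e_w$ bijectively onto $e_{gv}F_1e_{gw}$, and \eqref{eq:corner} applies. Conversely, a quiver automorphism combined with a rescaling of arrows is a filtered automorphism. The product in \eqref{eq:mu} is the scalar by which $g^n$ acts on $a_{v,w}$.
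\end{proof}

\section{Preliminary results}\label{sec:prelim}

In this section we split $x$ into three parts and compute its $n$-th power. Fix $g$ as in Lemma~\ref{lem:g}.

\begin{proposition}[Splitting $x$]\label{prop:split}
The formula
\begin{equation}\label{eq:split}
x(p)=pc+\delta(p)-c\,g(p)
\end{equation}
gives a bijection between filtered $g$-derivations $x$ of $\kk Q$ with $xg=\zeta gx$ and pairs $(c,\delta)$ in which
\begin{itemize}
\item $c\in S$ and $g(c)=\zeta^{-1}c$;
\item $\delta$ is a filtered $g$-derivation with $\delta(S)=0$ and $\delta g=\zeta g\delta$.
\end{itemize}
\end{proposition}
\begin{proof}
For $c$ as in the statement, $D_c(p)=pc-c\,g(p)$ is a filtered $g$-derivation with $D_cg=\zeta gD_c$. So each pair gives an $x$ of the required kind.

Given $x$, put $c=\sum_ve_v\,x(e_v)\in S$. Since $g$ permutes the $e_v$ and $gx=\zeta^{-1}xg$, we have $g(c)=\zeta^{-1}c$. For $s\in S$, the element $e_vs=se_v$ is a scalar multiple of $e_v$, so
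\[sc=\sum_ve_v\,x(e_vs)=\sum_v\bigl(e_v\,x(s)+e_v\,x(e_v)\,g(s)\bigr)=x(s)+c\,g(s).\]
Thus $\delta=x-D_c$ kills $S$, and $(c,\delta)$ is a pair giving $x$. It is the only one: if $c_0$ is the difference of two choices of $c$, then $0=D_{c_0}(c_0)=(1-\zeta^{-1})c_0^2$, and $c_0=0$ because $S$ is a product of fields.
\end{proof}

\begin{proposition}[The $n$-th power of $x$]\label{prop:power}
For $x$, $c$, $\delta$ as above and all $p\in\kk Q$,
\[x^n(p)=pc^n+\delta^n(p)-c^np.\]
\end{proposition}
\begin{proof}
Write $x=R+\delta+L$, where $R(p)=pc$ and $L(p)=-c\,g(p)$. Since $\delta(c)=0$, we have $\delta(cp)=c\,\delta(p)$ and $\delta(pc)=\delta(p)\,g(c)$. Together with $g(c)=\zeta^{-1}c$ and $\delta g=\zeta g\delta$, this gives
\[R\delta=\zeta\,\delta R,\qquad RL=\zeta\,LR,\qquad \delta L=\zeta\,L\delta.\]
Apply Lemma~\ref{lem:binomial} to $R$ and $\delta+L$, and then to $\delta$ and $L$, to get
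\[x^n=R^n+\delta^n+L^n.\]
As $g^n=1$, the operator $L^n$ is left multiplication by some $b\in S$. Evaluating the last display at $1$ gives $0=c^n+b$.
\end{proof}

\begin{remark}
Neither proof uses that $Q$ is loopless or Schurian. Those assumptions serve only to write $g$ and $\delta$ in terms of scalars.
\end{remark}

\section{Taft algebra actions on path algebras}\label{sec:taft}

It remains to express Section~\ref{sec:prelim} in the basis of paths.

\subsection{Taft actions on general quivers}\label{sec:general}
\begin{theorem}\label{thm:class}
Fix $g$ as in Lemma~\ref{lem:g}. The Taft actions on $\kk Q$ extending $g$ correspond bijectively to families of scalars $(c_v)$, $(\lambda_{v,w})$ such that
\begin{enumerate}[(i)]
\item $c_{gv}=\zeta c_v$;
\item $\lambda_{v,w}=0$ unless $a_{v,w}$ is an arrow and $a_{v,gw}\neq0$;
\item $\lambda_{gv,gw}\,\mu_{v,w}=\zeta\,\lambda_{v,w}\,\mu_{v,gw}$;
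\item $c_v^n=c_w^n+\prod_{\ell=0}^{n-1}\lambda_{v,g^\ell w}$ for every arrow $a_{v,w}$.
\end{enumerate}
The action on trivial paths and on arrows is
\begin{equation}\label{eq:x}
x\cdot a_{v,w}=c_w\,a_{v,w}-\zeta c_v\,\mu_{v,w}\,a_{gv,gw}+\lambda_{v,w}\,a_{v,gw}.
\end{equation}
\end{theorem}
\begin{proof}
We list the pairs $(c,\delta)$ of Proposition~\ref{prop:split}. For $c=\sum c_ve_v$, the condition $g(c)=\zeta^{-1}c$ is (i).

A filtered $g$-derivation $\delta$ that kills $S$ maps $e_vF_1e_w$ into $e_vF_1e_{gw}$. By \eqref{eq:corner},
\[\delta(a_{v,w})=\lambda_{v,w}\,a_{v,gw}\]
for a unique family $\lambda$ satisfying (ii), and $\lambda$ determines $\delta$. Every such family occurs. Indeed, the assignment
\[a_{v,w}\longmapsto\begin{pmatrix}a_{v,w}&\lambda_{v,w}\,a_{v,gw}\\0&g(a_{v,w})\end{pmatrix}\]
sends $e_v$ to $\operatorname{diag}(e_v,e_{gv})$ and so respects the defining relations of $\kk Q$. The upper right entry of the resulting homomorphism $\kk Q\to M_2(\kk Q)$ is the required $\delta$.

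On $a_{v,w}$, the relation $\delta g=\zeta g\delta$ is equation (iii) multiplied by $a_{gv,g^2w}$. If this last element is zero, both sides of (iii) vanish by (ii). So by Lemma~\ref{lem:generators}, conditions (i)--(iii) describe exactly the pairs $(c,\delta)$. Formula \eqref{eq:split} becomes \eqref{eq:x}, and Proposition~\ref{prop:power} gives
\[x^n\cdot a_{v,w}=\Bigl(c_w^n+\prod_{\ell=0}^{n-1}\lambda_{v,g^\ell w}-c_v^n\Bigr)a_{v,w}.\]
This is zero when $v=w$, since $\lambda_{v,v}=0$. By Lemma~\ref{lem:generators}, $x^n=0$ if and only if (iv) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Lemma~\ref{lem:g}. On an orbit of size $m$, condition (i) says that $c_i=\gamma\zeta^i$ with $\gamma\zeta^m=\gamma$. So (b) follows from \eqref{eq:x} with $v=w$, the existence statement being Theorem~\ref{thm:class} for a quiver without arrows. For $a=a_{v,w}$ we have $\sigma(a)=a_{v,gw}$, so \eqref{eq:x} is the formula in (c), with $\alpha=c_w$ and $\beta=-\zeta c_v$. The last sentence of (c) is Corollary~\ref{cor:AB} below.
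\end{proof}

\subsection{Taft actions on minimal quivers}
\begin{definition}[$\ZZ_n$-minimal, Type A, Type B]
A quiver with a $\ZZ_n$-action is \emph{$\ZZ_n$-minimal} if it has one of the following forms, where $m$ and $m'$ divide $n$ and $g$ adds $1$ to every index.
\begin{itemize}
\item \emph{Type A.} The vertices form one orbit $\ZZ/m\ZZ$. We write $a^i_j=a_{i,j}$.
\item \emph{Type B.} The vertices form two orbits $\{i_+\}_{i\in\ZZ/m\ZZ}$ and $\{j_-\}_{j\in\ZZ/m'\ZZ}$, and all arrows go from the first to the second. We write $b^i_j=a_{i_+,j_-}$, and omit the signs from the indices of $\mu$ and $\lambda$.
\end{itemize}
This is the terminology of \cite{KW}, except that we count a single vertex as Type A.
\end{definition}

\begin{corollary}[{\cite[Theorems~6.1 and~6.3]{KW}}]\label{cor:AB}
The Taft actions on the path algebra of a $\ZZ_n$-minimal quiver are given, in Types A and B respectively, by
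\begin{align}
x\cdot a^i_j&=\gamma\bigl(\zeta^ja^i_j-\zeta^{i+1}\mu_{i,j}\,a^{i+1}_{j+1}\bigr)+\lambda_{i,j}\,a^i_{j+1},\label{eq:A}\\
x\cdot b^i_j&=\gamma_-\zeta^jb^i_j-\gamma_+\zeta^{i+1}\mu_{i,j}\,b^{i+1}_{j+1}+\lambda_{i,j}\,b^i_{j+1}.\label{eq:B}
\end{align}
Here $\gamma$ and $\gamma_\pm$ are the scalars of Theorem~\ref{thm:main}(b), which vanish on orbits of size less than $n$. The other constraints are exactly \eqref{eq:mu} and the following:
\begin{itemize}
\item $\lambda_{i,j}=0$ unless $a^i_j$ is an arrow and $a^i_{j+1}\neq0$ (with $b$ for $a$ in Type B);
\item $\lambda_{i+1,j+1}\,\mu_{i,j}=\zeta\,\lambda_{i,j}\,\mu_{i,j+1}$;
\item in Type B only, $\gamma_+^n=\gamma_-^n+\prod_{\ell=0}^{n-1}\lambda_{i,j+\ell}$ for every arrow $b^i_j$.
\end{itemize}
\end{corollary}
\begin{proof}
Put $c_i=\gamma\zeta^i$, respectively $c_{i_\pm}=\gamma_\pm\zeta^i$, in Theorem~\ref{thm:class}. In Type A condition (iv) is automatic, because $c_i^n=c_j^n$ and the product contains the factor $\lambda_{i,i}=0$.
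\end{proof}

This completes the proof of the main theorem. The remaining sections draw consequences.

\section{Gluing Taft algebra actions}\label{sec:glue}

\subsection{Components}
Let $\ZZ_n$ act on $Q$. A \emph{$\ZZ_n$-component} is a $\ZZ_n$-minimal subquiver that lies in no larger one. A collection of Taft actions on the path algebras of the components is \emph{compatible} if any two agree on their common trivial paths. All Taft actions in the next theorem are required to induce the given action on $Q$.

\begin{theorem}\label{thm:glue}
Every vertex of $Q$ lies in a $\ZZ_n$-component, and every arrow lies in exactly one. Taft actions on $\kk Q$ restrict to the components, and restriction is a bijection onto the set of compatible collections. It preserves the scalars $\mu$ attached to the arrows.
\end{theorem}
\begin{proof}
For vertex orbits $O$ and $O'$, possibly equal, let $Q(O,O')$ consist of the vertices $O\cup O'$ and all arrows from $O$ to $O'$. These subquivers are $\ZZ_n$-minimal, they cover $Q$, and every $\ZZ_n$-minimal subquiver lies in one of them. So the components are the maximal ones among them. Each arrow lies in exactly one $Q(O,O')$, which proves the first claim.

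By \eqref{eq:x}, the path algebra of each $Q(O,O')$ is stable under any Taft action. The restricted action has as parameters the $c_v$ of its vertices and the $\mu_{v,w}$, $\lambda_{v,w}$ of its arrows. By the uniqueness in Proposition~\ref{prop:split}, applied to an orbit, a collection is compatible exactly when the values $c_v$ agree at shared vertices. It then defines a single family of parameters on $Q$. Each nontrivial instance of \eqref{eq:mu} and of (i)--(iv) involves only one component, so this family defines a Taft action on $\kk Q$.
\end{proof}

\subsection{Inner faithful actions}
An action is \emph{inner faithful} if no nonzero Hopf ideal acts by zero. The following criterion is \cite[Lemma~2.5]{KW}; we give a direct proof.

\begin{lemma}\label{lem:faithful}
A Taft action is inner faithful if and only if $x$ does not act by zero.
\end{lemma}
\begin{proof}
Since $x$ generates a Hopf ideal, it suffices to show that a Hopf ideal $I$ with $x\notin I$ is zero. In $H=T(n)/I$, conjugation by $g$ multiplies $x\neq0$ by $\zeta^{-1}$. So the grouplikes $1,g,\dots,g^{n-1}$ are distinct in $H$, hence linearly independent. The spaces $\kk\langle g\rangle x^j$, $0\leq j<n$, are the eigenspaces of conjugation by $g$, so $I$ and $H$ are graded by degree in $x$.

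Suppose that $0\neq\sum_ih_ig^ix^j\in I$, with $h_i\in\kk$ and $j$ minimal. The part of its coproduct of bidegree $(0,j)$ is $\sum_ih_ig^i\otimes g^ix^j$. This vanishes in $H\otimes H$, so $x^j\in I$, and hence $2\leq j<n$. But the part of $\Delta(x^j)$ of bidegree $(1,j-1)$ is $(1+\zeta+\dots+\zeta^{j-1})\,x\otimes gx^{j-1}$, which is nonzero in $H\otimes H$ by minimality. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:prime}
Let $\ZZ_n$ act faithfully on $Q$, with all vertex orbits of size $1$ or $n$ (as is automatic for prime $n$). Then the action extends to an inner faithful Taft action on $\kk Q$.
\end{corollary}
\begin{proof}
Here all $\mu_{v,w}=1$. There is an orbit of size $n$, and we take $\gamma=1$ on each such orbit. Put $\lambda_{v,w}=c_v-c_w$ if $a_{v,w}$ is an arrow with an endpoint fixed by $g$, and $\lambda_{v,w}=0$ otherwise. In the first case all the $a_{v,g^\ell w}$ are arrows, which gives (ii), and (iv) is the identity $\prod_\ell(c_v-\zeta^\ell c_w)=c_v^n-c_w^n$. For the other arrows (iv) reads $1=1$. Condition (iii) follows from (i). Since $c\neq0$, Lemma~\ref{lem:faithful} applies.
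\end{proof}

For composite $n$, condition (iv) can force $x=0$, even when there is an orbit of size $n$.

\begin{example}\label{ex:tree}
Let $m$ divide $n$, with $1<m<n$. Let $Q$ be the tree with vertex set $\ZZ/n\ZZ\sqcup\ZZ/m\ZZ\sqcup\{*\}$ and with an arrow from each vertex other than $*$ to its image under
\[\ZZ/n\ZZ\longrightarrow\ZZ/m\ZZ\longrightarrow\{*\}.\]
Translation is a faithful $\ZZ_n$-action on $Q$. We claim that no Taft action on $\kk Q$ is inner faithful, whether or not it extends translation.

Take any Taft action and any arrow $v\to w$. Automorphisms of $Q$ preserve the three levels, so the orbit of $w$ has size less than $n$, and $c_w=0$. If $gw\neq w$, then $a_{v,gw}=0$, so $\lambda_{v,w}=0$, and (iv) gives $c_v=0$. If $gw=w$, then the orbit of $v$ lies among the fewer than $n$ immediate predecessors of $w$, so $c_v=0$, and (iv) gives $\lambda_{v,w}^n=0$. Thus all $c_v$ and $\lambda_{v,w}$ vanish, and $x$ acts by zero.
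\end{example}

\section{Extended actions of other pointed Hopf algebras}\label{sec:double}

We use the presentation of the Drinfeld double $D(T(n))$ adopted in \cite{KW}. It is generated by $T(n)$ and a second Taft algebra, with generators $G,X$ and with $\zeta^{-1}$ in place of $\zeta$, subject to
\[gG=Gg,\qquad xG=\zeta Gx,\qquad gX=\zeta Xg,\qquad xX-\zeta Xx=\zeta(gG-1).\]
Let $q\in\kk$ satisfy $q^{-2}=\zeta$, if such an element exists. After setting $G=g$, the substitution $K=g$, $E=x$, $F=(q-q^{-1})^{-1}g^{-1}X$ turns this presentation into that of $\uqsl$:
\[KE=q^2EK,\quad KF=q^{-2}FK,\quad K^n=1,\quad E^n=F^n=0,\quad EF-FE=\frac{K-K^{-1}}{q-q^{-1}}.\]
So actions of $\uqsl$ are the actions of $D(T(n))$ with $G=g$, and one theorem covers both.

\begin{theorem}\label{thm:double}
Let $(g,x)$ and $(G,X)$ be actions of the two Taft algebras on $\kk Q$, with $gG=Gg$. Let $(c,\delta)$ and $(c',\delta')$ be their pairs from Proposition~\ref{prop:split}, and put $z=\zeta+(1-\zeta)cc'$. The two actions form an action of $D(T(n))$ if and only if
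\begin{gather}
G(c)=\zeta^{-1}c,\qquad \delta G=\zeta G\delta,\qquad g(c')=\zeta c',\qquad g\delta'=\zeta\delta'g,\label{eq:weights}\\
(\delta\delta'-\zeta\delta'\delta)(p)=z\,gG(p)-pz\quad\text{for all trivial paths and arrows }p.\label{eq:cross}
\end{gather}
\end{theorem}
\begin{proof}
The $g$-derivation $\zeta GxG^{-1}$ has the pair $(\zeta G(c),\zeta G\delta G^{-1})$. By uniqueness of pairs, $xG=\zeta Gx$ is equivalent to the first half of \eqref{eq:weights}. Likewise $gX=\zeta Xg$ is equivalent to the second half.

Assume \eqref{eq:weights}, and write $x=R+\delta+L$ and $X=R'+\delta'+L'$ as in the proof of Proposition~\ref{prop:power}. The computation made there now gives $UV=\zeta VU$ for each of the six pairs
\[(U,V)=(R,\delta'),\ (R,L'),\ (\delta,R'),\ (\delta,L'),\ (L,R'),\ (L,\delta').\]
The three remaining pairs give
\[(xX-\zeta Xx)(p)=(1-\zeta)\,p\,cc'+(\delta\delta'-\zeta\delta'\delta)(p)-(1-\zeta)\,cc'\,gG(p).\]
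Hence the last relation of $D(T(n))$ is the equation in \eqref{eq:cross} for all $p\in\kk Q$. Both sides of that equation are $gG$-derivations, since the mixed terms on the left cancel by \eqref{eq:weights}. So it may be tested on generators.
\end{proof}

On trivial paths, \eqref{eq:cross} says that the coefficient of $e_v$ in $z$ is zero whenever $gGv\neq v$. Suppose, for instance, that $g$ and $G$ agree on vertices and that all orbits have size $n\geq3$. Then \eqref{eq:cross} says that $z=0$ and $\delta\delta'=\zeta\delta'\delta$, that is,
\[(1-\zeta^{-1})\,c_vc'_v=1,\qquad \lambda'_{v,w}\,\lambda_{v,gw}=\zeta\,\lambda_{v,w}\,\lambda'_{v,gw}.\]
These are the quadratic constraints for the double in \cite[Section~8]{KW}.

\begin{thebibliography}{KW}

\bibitem[AK]{AK} E.~Askelsen and R.~Kinser, \emph{Actions of Hopf--Ore extensions of group algebras on path algebras of quivers}, J. Pure Appl. Algebra \textbf{230} (2026), no.~9, 108311.

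\bibitem[B]{B} A.~Berrizbeitia, Ph.D. thesis, University of Iowa, 2018.

\bibitem[EN]{EN} P.~Etingof and C.~Negron, \emph{Pointed Hopf actions on central simple division algebras}, arXiv:1907.07822.

\bibitem[G]{G} A.~S. Gordienko, \emph{Algebras simple with respect to a Taft algebra action}, arXiv:1402.5272.

\bibitem[KO]{KO} R.~Kinser and A.~Oswald, \emph{Hopf actions of some quantum groups on path algebras}, J. Algebra \textbf{587} (2021), 85--117; arXiv:2010.15197.

\bibitem[KW]{KW} R.~Kinser and C.~Walton, \emph{Actions of some pointed Hopf algebras on path algebras of quivers}, Algebra Number Theory \textbf{10} (2016), no.~1, 117--154. Statements and numbering are quoted from arXiv:1410.7696.

\bibitem[P]{P} H.~S.~A. Potter, \emph{On the latent roots of quasi-commutative matrices}, Amer. Math. Monthly \textbf{57} (1950), 321--322.

\end{thebibliography}

\end{document}
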